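\documentclass[aps,pra,preprint,10pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Ultimate precision of nonlinear quantum metrology with a damped resonator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider estimation of the Duffing (Kerr) coefficient $\gamma$ of a resonator that holds at most $N$ phonons and is damped at rate $\Gamma$. For large $N$ and $|\gamma|\ll\Gamma$, we calculate the best possible precision, including its prefactor, over all initial states, ancillas, measurements, and control operations applied at intervals $t\lesssim1/\Gamma$. We also construct measurements that reach it. At fixed $t$, the known $1/N^{3/2}$ scaling gives way to $1/N^{1/2}$ and then to a floor independent of $N$. Control is of no use when many phonons are lost per interval. When few are lost, a three-level code gives the optimal Fisher information per unit time, $16N^3/\Gamma+8N^2/(\Gamma^2t)$, and so can beat the $1/N^{3/2}$ scaling at a finite control rate.
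\end{abstract}

\maketitle

\section{INTRODUCTION}

A sensor is useful only to the extent that its response to a signal can be told apart from its own fluctuations. For a quantum sensor, some of these fluctuations can be reduced by a good choice of state and measurement, while others are imposed by the environment. Knowing the best precision that remains tells us both how to run an experiment and when further effort is wasted.

If a parameter couples linearly to $N$ quanta, its uncertainty falls at best as $1/N$. A coupling quadratic in the number of quanta allows $1/N^2$, and it gives $1/N^{3/2}$ even with coherent or product states~\cite{Luis,Boixo1,Boixo2}. The latter scaling has been observed with atoms and light~\cite{Napolitano}. Woolley, Milburn, and Caves~\cite{WMC} proposed using it to measure the Duffing nonlinearity of a nanomechanical resonator. They found that an interferometer with a coherent input retains the $1/N^{3/2}$ scaling under damping, provided the nonlinearity is weak enough.

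Later work has approached the optimal precision from both sides. Zwierz and Wiseman~\cite{Zwierz} derived a $1/N^{3/2}$ bound with the loss represented by a beamsplitter, and a $1/N$ bound for phase diffusion of fixed strength. Particular probes of lossy Kerr systems have been analyzed in Refs.~\cite{Xie,Notarnicola}, and general bounds for many-body couplings under fast control are given in Refs.~\cite{DCS,Czajkowski}. Zhou, Zhang, Preskill, and Jiang~\cite{ZZPJ} showed that infinitely fast error correction restores the $1/N^2$ scaling for a lossy Kerr oscillator. Correction at a finite rate has been studied for qubits~\cite{Shettell}, and Zhou and Jiang~\cite{ZJ} expressed the many-use limit for any finite-dimensional channel as a minimization problem. To our knowledge, the optimal precision for the damped Kerr oscillator has not been found, either without control or at a finite control rate. One difficulty is that loss and nonlinearity together produce phase noise~\cite{Gordon,Kunz}, whose strength depends on both the probe and the parameter being estimated.

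We consider the resonator of Ref.~\cite{WMC}, but allow any state, any measurement, and arbitrary operations at intervals $t$. We obtain a single formula, Eq.~(\ref{F}), for the optimal precision at large $N$. We prove that no protocol does better, and we give explicit protocols that attain it. The formula fixes the best prefactor of the $1/N^{3/2}$ law, shows where that law ends, and determines the control rate needed to improve on it.

\section{SYSTEM PROPERTIES AND MEASUREMENT PROTOCOLS}
\label{sec:system}

In the rotating-wave approximation, and with a zero-temperature bath, the resonator obeys~\cite{WMC}
\begin{equation}\label{me}
\dot\rho=-i\gamma[\hat n^2,\rho]+\frac{\Gamma}{2}\left(2a\rho a^\dagger-\hat n\rho-\rho\hat n\right),\qquad \hat n=a^\dagger a\;.
\end{equation}
The damping rate and the linear frequency are taken as known. Typical values given in Ref.~\cite{WMC} are $\gamma=10^{-4}\,{\rm s}^{-1}$ and $\Gamma=4\,700\,{\rm s}^{-1}$, with about $10^7$ phonons.

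A protocol has $M$ rounds and lasts a time $T=Mt$. In each round the resonator evolves under Eq.~(\ref{me}) for a time $t$. Before each round, an arbitrary instantaneous operation acts on the resonator and on noiseless ancillas. We require only that it leave at most $N$ phonons in the resonator. This allows for a second, linear resonator, as well as for measurements, feedback, and error correction.

The precision is $\delta\gamma=F^{-1/2}$, where
\begin{equation}
F=\sup_O\frac{|\partial_\gamma\langle O\rangle|^2}{(\Delta O)^2}
\end{equation}
is the quantum Fisher information of the final state~\cite{BC}. As usual in local estimation, the operations may depend on a reference value $\gamma_0$, and $F$ is evaluated at $\gamma=\gamma_0$. We write $F^*$ for the supremum of $F$ over protocols.

The loss in one round is described by
\begin{equation}
\eta=e^{-\Gamma t}\;,\qquad \ell=1-\eta\;,\qquad r=\eta/\ell\;,\qquad\lambda=N\ell\;,
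\end{equation}
so that $\lambda$ is the mean number lost from a full resonator. The time $s\in[0,t]$ at which a lost phonon leaves has density $p(s)=\Gamma e^{-\Gamma s}/\ell$, with mean and variance
\begin{equation}
\bar s=1/\Gamma-rt\;,\qquad v=1/\Gamma^2-\eta t^2/\ell^2\;.
\end{equation}
Two phase variances will appear. For $n$ phonons they are
\begin{equation}
x_n=\epsilon n\ell\;,\qquad y_n=\frac{\ell}{4\eta n}\;,\qquad\mbox{where}\quad\epsilon=4\gamma^2v\;.
\end{equation}
The first comes from the random loss times, and the second from the vacuum noise that loss admits.

Let $q_x(\theta)=(2\pi)^{-1}\sum_{d\in\mathbb Z}e^{-xd^2/2+id\theta}$ be the normal density of variance $x$ wrapped onto the circle. Let $J(x)=\int d\theta\,(q_x')^2/q_x$ be its Fisher information for a phase shift. This function is continuous and nonincreasing, decays exponentially at large $x$, and satisfies
\begin{equation}\label{Jbounds}
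1/\sinh x\le J(x)\le1/x\;.
\end{equation}
The lower bound follows from measuring $\sin\theta$, and the upper bound holds because wrapping cannot add information.

Our asymptotic statements apply along any sequence of parameter values with
\begin{equation}\label{regime}
N\to\infty\;,\qquad\gamma/\Gamma\to0\;,\qquad0<\Gamma t\le L\;,
\end{equation}
for a fixed $L$. No relation between $N$ and $\gamma/\Gamma$ is assumed. We write $\simeq$ when a ratio tends to one, and $\asymp$ when it is bounded above and below. The letter $C$ denotes constants that depend only on $L$. The optimal information per round is
\begin{equation}\label{F}
\mathcal F=\left(1+\frac1{2\lambda}\right)\max_{0<n\le N}\left(\frac{2n\ell}{\Gamma}\right)^{2}J(x_n+y_n)\;.
\end{equation}
Precisely, we show that
\begin{subequations}\label{main}
\begin{align}
F^*&\le[1+o(1)]\,M\mathcal F&&\mbox{uniformly in $M$,}\label{mainA}\\
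F^*&\simeq M\mathcal F&&\mbox{if $M\lambda^2\to\infty$,}\label{mainB}\\
F^*&\asymp N^4T^2&&\mbox{if $M\lambda^2$ is bounded.}\label{mainC}
\end{align}
\end{subequations}
It suffices to prove these along subsequences, so we may assume that each dimensionless combination of parameters has a limit in $[0,\infty]$.

We need the form of $\mathcal F$ in two cases. Conditions~(\ref{regime}) imply $t\asymp\ell/\Gamma$, $v\asymp t^2$, $\epsilon\asymp(\gamma\ell/\Gamma)^2\to0$, $y_N\to0$, and $x_n/y_n\asymp(n\ell\gamma/\Gamma)^2$. The first case is $x_N\to0$, which holds in particular if $\lambda\gamma/\Gamma$ is bounded. Since $n^2/(x_n+y_n)$ increases with $n$, Eq.~(\ref{Jbounds}) shows that $n=N$ is asymptotically optimal, and
\begin{equation}\label{Fsmall}
\mathcal F\simeq\left(1+\frac1{2\lambda}\right)\frac{(2\lambda/\Gamma)^2}{x_N+y_N}
=\left(1+\frac1{2\lambda}\right)\frac{16\eta\ell N^3/\Gamma^2}{1+16\eta v\gamma^2N^2}\;.
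\end{equation}
The second case is $\lambda|\gamma|/\Gamma\to\infty$. For $\gamma\ne0$, define
\begin{equation}\label{FD}
H(u)=\max_{0<k\le u}k^2J(\epsilon k)\;,\qquad F_D=\frac{4H(\lambda)}{\Gamma^2}\asymp\frac{\lambda_*}{\Gamma^2\epsilon}\;,\qquad\lambda_*=\min(\lambda,1/\epsilon)\;.
\end{equation}
The maximum in $H(\lambda)$ occurs at $k\asymp\lambda_*$. At the corresponding $n=k/\ell$, the variance $x_n$ is bounded and $y_n/x_n\to0$. Because $J$ is nonincreasing, it follows that $\mathcal F\simeq F_D$ in this case.

\section{SYSTEM EVOLUTION IN THE NUMBER REPRESENTATION}

The master equation~(\ref{me}) is exactly soluble~\cite{MH}. We use its solution as a sum over loss records $\mathbf s=(k;s_1,\ldots,s_k)$. A resonator that starts with $n$ phonons ends with $m=n-k$, and at time $s$ it holds $n(s)=m+\#\{j:s_j>s\}$. Hence
\begin{equation}
\int_0^tds\,n(s)^2=tm^2+2mS+(\mbox{a function of $\mathbf s$ alone})\;,\qquad S=\sum_js_j\;.
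\end{equation}
Dropping a phase that depends only on the record, we find the Kraus operators
\begin{equation}\label{Kraus}
K_{\mathbf s}|n\rangle=\Big[B(k|n)\prod_{j=1}^kp(s_j)\Big]^{1/2}e^{-i\gamma(tm^2+2mS)}|m\rangle\;,\qquad B(k|n)=\binom nk\ell^k\eta^{n-k}\;.
\end{equation}
The record has the statistics of $n$ classical particles decaying independently. We write $\E_n$ for the average over records, and $\E^{(k)}$ for the average over the loss times at fixed $k$. We also put $\tilde S=S-k\bar s$.

At fixed $k$, the resonator is rotated through a random angle $\phi=2\gamma S$, of variance $\epsilon k$. The rest of this section concerns the Fisher information of this angle, for $\gamma\neq0$ and $k\ge6$. We first construct real random variables $\xi$ and $\zeta$ such that, for every integer $d$,
\begin{equation}\label{scores}
\E^{(k)}[\xi e^{-id\phi}]=-id\,\E^{(k)}[e^{-id\phi}]\;,\qquad
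\E^{(k)}[\zeta e^{-id\phi}]=-2id\,\E^{(k)}[\tilde Se^{-id\phi}]\;.
\end{equation}

Since $p$ has sharp edges, we integrate by parts using Stein's weight~\cite{Stein},
\begin{equation}
w(s)=\frac s\Gamma-\frac t\Gamma\,\frac{e^{\Gamma s}-1}{e^{\Gamma t}-1}\;.
\end{equation}
It vanishes at $s=0$ and $s=t$, satisfies $(wp)'=-(s-\bar s)p$, and has mean $v$. Put $w_j=w(s_j)$, $w'_j=w'(s_j)$, and $W=\sum_jw_j$. For smooth functions $f(S)$ and $g(S)$, integrate $w_j\,\partial_{s_j}(fg/W)$ by parts and sum over $j$. This gives
\begin{equation}
\E^{(k)}[fg']=\E^{(k)}[gD_f]\;,\qquad D_f=f\left(\frac{\tilde S}W+\frac{\sum_jw_jw_j'}{W^2}\right)-f'\;.
\end{equation}
Taking $g=e^{-2i\gamma Sd}$, we see that Eqs.~(\ref{scores}) are solved by
\begin{equation}
\xi=\frac1{2\gamma}\,\E^{(k)}[D_1\,|\,\phi\bmod2\pi]\;,\qquad\zeta=D_{\tilde S}/\gamma\;.
\end{equation}

To bound these variables, note that $-w''\asymp1$, so that $w\asymp s(t-s)$ and $|w'|\le Ct$. Thus $\Pr(w<ut^2)\le Cu$, and a sum of six independent values of $w/t^2$ has a bounded inverse fourth moment. Averaging over six-element subsets and using convexity gives $\|1/W\|_4\le C/(kt^2)$, where $\|\cdot\|_j$ is the $L^j$ norm. We also have $\|\tilde S\|_8\le Ct\sqrt k$, $\|W-kv\|_8\le Ct^2\sqrt k$, and $|\sum_jw_jw_j'|\le CtW$. H\"older's inequality then yields $\|D_1-\tilde S/(kv)\|_2\le C/(kt)$ and $\|D_{\tilde S}\|_2\le C$. Therefore
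\begin{equation}\label{Jk}
J_k\equiv\E^{(k)}[\xi^2]\le\frac{1+Ck^{-1/2}}{\epsilon k}\;,\qquad\E^{(k)}[\zeta^2]\le\frac C{\gamma^2}\;.
\end{equation}

When $x=\epsilon k$ is not small, the wrapping of $\phi$ matters. The first of Eqs.~(\ref{scores}) says that $\xi=-q'/q$, where $q$ is the density of $\phi$ on the circle. With $b=\Gamma t/2$ and $u=\gamma td$, direct integration gives
\begin{equation}
\left|\int_0^tds\,p(s)e^{-2i\gamma sd}\right|^2=\frac{b^2}{b^2+u^2}\left(1+\frac{\sin^2u}{\sinh^2b}\right)\le\frac1{1+\epsilon d^2}\;.
\end{equation}
Since $\epsilon d^2=u^2(b^{-2}-\sinh^{-2}b)$, the inequality is equivalent to $b^{-2}-\sinh^{-2}b\le\sin^{-2}u-u^{-2}$. This is true because $1/3$ lies between the two sides. The $d$th Fourier coefficient of $2\pi q$ is therefore at most $(1+\epsilon d^2)^{-k/2}\le(1+xd^2/6)^{-3}$ in modulus.

Now let $k\to\infty$. If $x\to0$, Eqs.~(\ref{Jk}) and~(\ref{Jbounds}) give $J_k\le[1+o(1)]J(x)$. If $x$ has a finite positive limit, the central limit theorem and the bound on the Fourier coefficients show that the centered $q$ and its derivative converge uniformly to $q_x$ and $q_x'$. Since $q_x>0$, we get $J_k\simeq J(x)$. For large $x$, the same bound gives $J_k\le Cx^{-6}$, so that $k^2J_k\le Cx^{-4}\epsilon^{-2}$, which is less than $H(k)\asymp\epsilon^{-2}$. In all cases, then,
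\begin{equation}\label{Hk}
k^2J_k\le[1+o(1)]\,H(k)\qquad\mbox{as $k\to\infty$, uniformly in $\epsilon$ and $\Gamma t\le L$.}
\end{equation}

\section{BOUND ON THE PRECISION}

We use the channel-extension method~\cite{Fujiwara,Escher1,DM} in the following form. Suppose a complex function $A(m,\mathbf s)$ satisfies, for all $k$, $m$, and $m'$,
\begin{equation}\label{cond}
\E^{(k)}\!\left[\big(A(m,\mathbf s)+A^*(m',\mathbf s)\big)e^{-id\phi}\right]=-id\,\E^{(k)}\!\left[\big(t(m+m')+2S\big)e^{-id\phi}\right],
\end{equation}
where $d=m-m'$. Put $\dot K_{\mathbf s}=A(\hat n,\mathbf s)K_{\mathbf s}$. By Eq.~(\ref{Kraus}), the derivative of the channel with respect to $\gamma$ is then $\rho\mapsto\int d\mathbf s\,(\dot K_{\mathbf s}\rho K_{\mathbf s}^\dagger+K_{\mathbf s}\rho\dot K_{\mathbf s}^\dagger)$.

Purify the whole protocol, and call its final state $\Psi$. Let $\Psi_j$ be the vector obtained by replacing $K$ with $\dot K$ in round $j$. For any observable $O$, we have $\partial_\gamma\langle O\rangle=2\,{\rm Re}\langle\Psi|O|\sum_j\Psi_j\rangle$, and so $F\le4\|\sum_j\Psi_j\|^2$. The operators $\int d\mathbf s\,K^\dagger\dot K$ and $\int d\mathbf s\,\dot K^\dagger\dot K$ are diagonal, with entries $\E_nA$ and $\E_n|A|^2$. If the first vanishes, the later of any two rounds makes the corresponding vectors $\Psi_j$ orthogonal. Thus
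\begin{equation}\label{ext}
F^*\le4M\max_{n\le N}\E_n|A|^2\qquad\mbox{whenever $\E_nA=0$ for all $n$.}
\end{equation}
The choice $A=-i[\int ds\,n(s)^2-tN^2/2]$ does not have zero mean, but it satisfies Eq.~(\ref{cond}) and has $|A|\le tN^2/2$. With the triangle inequality, it gives the noiseless bound $F^*\le N^4T^2$.

We now construct one imaginary and one real solution of Eq.~(\ref{cond}), and then combine them. Label the $n$ phonons, and let $I_i=1$ if phonon $i$ is lost, at time $s_i$, with $I_i=0$ otherwise. The variables $e_i=1-I_i/\ell$ are independent, with mean zero and variance $r$. Their sum is $\mu=m-rk=n-k/\ell$. Define
\begin{align}
G&=\left[t+\frac{2(n-1)\ell}\Gamma\right]\sum_ie_i+\left(t-\frac{2\ell}\Gamma\right)\sum_{i\ne j}e_ie_j+2\sum_{i\ne j}e_iI_j(s_j-\bar s)\label{G1}\\
&=t\left(\mu^2-rk/\ell\right)+2(\mu+r)\big(k/\Gamma+\tilde S\big)\;.\label{G2}
\end{align}
The second form follows from $\sum_ie_i^2=m+r^2k$ and $I_j=\ell(1-e_j)$. Because $rt+\bar s=1/\Gamma$, it shows that $G$ equals $tm^2+2mS$ plus a function of the record alone. Hence $A=-iG$ solves Eq.~(\ref{cond}).

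The three sums in Eq.~(\ref{G1}) have zero mean and are uncorrelated. Their variances increase with $n$, and Eq.~(\ref{ext}) gives $F^*\le MF_L$, where
\begin{equation}\label{FL}
F_L=4Nr\left[t+\frac{2(N-1)\ell}\Gamma\right]^2+8N(N-1)r^2\left(t-\frac{2\ell}\Gamma\right)^2+16N(N-1)\eta v\;.
\end{equation}
This bound holds for all values of $N$, $\gamma$, $\Gamma$, and $t$. Under conditions~(\ref{regime}), the last term is negligible. The middle term matters only when $\lambda$ is bounded, in which case $\ell\to0$. Thus
\begin{equation}
F_L\simeq\left(1+\frac1{2\lambda}\right)\frac{16\eta\ell N^3}{\Gamma^2}=\left(1+\frac1{2\lambda}\right)\frac{(2\lambda/\Gamma)^2}{y_N}\;.
\end{equation}
Comparison with Eq.~(\ref{Fsmall}) proves Eq.~(\ref{mainA}) when $\lambda$ is bounded or $\gamma=0$. For the rest of this section we take $\lambda\to\infty$ and $\gamma\ne0$, so that $\lambda_*\to\infty$.

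For $k\ge6$, Eqs.~(\ref{scores}) show that $A=Z/2$ is a real solution of Eq.~(\ref{cond}), where
\begin{equation}\label{Z}
Z=2(tm+k\bar s)\xi+\zeta=2k\xi/\Gamma+2t\mu\xi+\zeta\;.
\end{equation}
Setting $d=0$ in Eqs.~(\ref{scores}) gives $\E^{(k)}Z=0$. We put $Z=0$ for $k<6$.

Consider the first term in Eq.~(\ref{Z}). Monotonicity of $J$ implies $H(cu)\le c^2H(u)$ for $c\ge1$. For $n\le N$, therefore,
\begin{equation}
\E_nH(k)\le H(\lambda)\,\E_n\big(1+|k-n\ell|/\lambda\big)^2\le H(\lambda)\big(1+\lambda^{-1/2}\big)^2\;.
\end{equation}
By Eq.~(\ref{Jk}), any bounded range of $k$ contributes only $O(1/\epsilon)=o(H(\lambda))$ to $\E_n[k^2J_k]$. Equation~(\ref{Hk}) then shows that the first term has mean square at most $[1+o(1)]F_D$.

For the second term we use the binomial estimates $\E_n(k-n\ell)^4\le C(1+n\ell)^2$ and $\E_n(k+1)^{-2}\le C(1+n\ell)^{-2}$. They imply $\E_n[\mu^2/(k+1)]\le C/\ell^2$. With Eq.~(\ref{Jk}), the second and third terms therefore have mean squares at most $C/(\Gamma^2\epsilon)$, which is $o(F_D)$ by Eq.~(\ref{FD}). Hence
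\begin{equation}\label{Zbound}
\max_{n\le N}\E_nZ^2\le[1+o(1)]F_D\;.
\end{equation}

On records with $k<6$ we must keep the imaginary solution, and we must correct its mean exactly. From Eq.~(\ref{G2}),
\begin{equation}
\mathbf 1_{k<6}\,\E^{(k)}G=g_0(k)+g_1(k)\,m+g_2(k)\,m(m-1)\;,
\end{equation}
where $|g_j|\le Ct\ell^{j-2}$, and $g_j$ vanishes outside $0\le k<6$. The identity $(n-k)B(k|n)=r(k+1)B(k+1|n)$ shows that
\begin{equation}
R=\mathbf 1_{k<6}\,G-g_0(k)-rk\,g_1(k-1)-r^2k(k-1)\,g_2(k-2)
\end{equation}
has $\E_nR=0$ for every $n$. The subtracted terms are at most $Ct/\ell^2$. For $k<6$ we have $|G|\le Ct\ell^{-2}(1+n\ell)^2$, and such records have probability at most $C(1+n\ell)^5e^{-n\ell}$. Thus $\E_nR^2\le Ct^2/\ell^4\le C/(\Gamma^2\epsilon)=o(F_D)$.

Now take
\begin{equation}
A=\tfrac12\vartheta Z-i\big[(1-\vartheta)G+\vartheta R\big]\;,\qquad\vartheta=\frac{F_L}{F_L+F_D}\;.
\end{equation}
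For each $k$, this is a convex combination of solutions of Eq.~(\ref{cond}), plus an imaginary constant that drops out of that equation. Its mean is zero for every $n$. The real and imaginary parts contribute separately to $|A|^2$, so Eq.~(\ref{ext}) gives
\begin{equation}\label{harmonic}
F^*\le[1+o(1)]\,M\left[\vartheta^2F_D+(1-\vartheta)^2F_L\right]=\frac{[1+o(1)]\,M}{1/F_L+1/F_D}\;.
\end{equation}
If $\lambda\gamma/\Gamma$ is bounded, then $F_D\simeq(2\lambda/\Gamma)^2/x_N$, and this bound agrees with Eq.~(\ref{Fsmall}). If $\lambda|\gamma|/\Gamma\to\infty$, it is at most $[1+o(1)]MF_D\simeq M\mathcal F$. This completes the proof of Eq.~(\ref{mainA}).

Similar sums of inverse informations are known for phase estimation with externally imposed diffusion~\cite{Escher2,Knysh}, and the reduction of a pure dephasing channel to a classical distribution on the circle appears in Ref.~\cite{HLW}. Here the diffusion is generated by the probe's own losses.

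\section{OPTIMAL MEASUREMENTS WITHOUT CONTROL}

Suppose that $\lambda\to\infty$. We show that a single round, with no ancilla, attains $\mathcal F$. Independent repetitions then give Eq.~(\ref{mainB}).

By Sec.~\ref{sec:system}, there is an integer $n_0\le N$ that asymptotically maximizes Eq.~(\ref{F}), with $\lambda_0=n_0\ell\to\infty$, $x=x_{n_0}$ bounded, and $y=y_{n_0}\to0$. Put $\Lambda=2\lambda_0/\Gamma$ and $\Delta=\lceil n_0\lambda_0^{-1/4}\rceil$. Prepare the sine state~\cite{Summy} with an added shear,
\begin{equation}
|\psi\rangle=\sum_{n=n_0-\Delta}^{n_0}\psi_n\,e^{i\gamma_0\bar sn^2}|n\rangle\;,\qquad\psi_n=\sqrt{\frac2\Delta}\,\sin\frac{\pi(n_0-n)}\Delta\;.
\end{equation}
After the evolution, apply $e^{i\gamma_0(t-\bar s)\hat n^2}$ and measure the canonical phase $\theta$. The shear is divided between input and output at the mean loss time, which cancels the part of $\phi$ that depends only on $k$.

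Equation~(\ref{Kraus}) gives, for integers $d\ge0$,
\begin{equation}\label{moments}
\langle e^{id\theta}\rangle=\sum_{n,k}\Pi_d(n,k)\,\E^{(k)}\exp\!\Big(\!-id\big\{2\gamma\tilde S+(\gamma-\gamma_0)[t(2m+d)+2k\bar s]\big\}\Big)\;,
\end{equation}
where $\Pi_d(n,k)=\psi_n\psi_{n+d}[B(k|n)B(k|n+d)]^{1/2}$.

We first find the total weight of $\Pi_d$, for fixed $d\ge1$. We have $1-\sum_n\psi_n\psi_{n+d}=O(\Delta^{-2})=o(y)$. The likelihood ratio
\begin{equation}
Q=\frac{B(k|n)}{B(k|n+d)}=\prod_{i=1}^{d}\left[1+\frac{(n+i)\ell-k}{(n+i)\eta}\right]
\end{equation}
has unit mean under $\E_{n+d}$, and its factors are bounded. Expanding the product gives $\E_{n+d}(Q-1)^2\simeq4d^2y$ and $\E_{n+d}|Q-1|^3=O(\lambda_0^{3/2}/n_0^3)=o(y)$, uniformly over the support of the state. Since $\sqrt Q=1+(Q-1)/2-(Q-1)^2/8+O(|Q-1|^3)$, we get
\begin{equation}\label{weight}
1-\sum_{n,k}\Pi_d(n,k)\simeq d^2y/2\;.
\end{equation}

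It follows that $\sum|\Pi_d-\Pi_0|\to0$, because $\Pi_d$ is the geometric mean of the distribution $\Pi_0$ and a translate of it. Under $\Pi_0$, the quantity $[t(2m+d)+2S]/\Lambda$ is bounded and tends to one in probability. The angle $2\gamma\tilde S$ is asymptotically normal with variance $x$. Thus, at $\gamma=\gamma_0$,
\begin{equation}
\langle e^{id\theta}\rangle=e^{-xd^2/2}+o(1)\;,\qquad\partial_\gamma\langle e^{id\theta}\rangle=-id\Lambda\big[e^{-xd^2/2}+o(1)\big]\;.
\end{equation}

If $x$ has a positive limit, we use as observables trigonometric polynomials that approximate $q_x'/q_x$. This gives $F\ge[1-o(1)]\Lambda^2J(x)$. If $x\to0$, we use $\sin\theta$, whose mean has slope $-\Lambda[1+o(1)]$. From $1-\cos u\le u^2/2$ and $\sum\Pi_2k\le\lambda_0$, its variance is at most
\begin{equation}
\frac{1-{\rm Re}\langle e^{2i\theta}\rangle}2\le\frac12\Big(1-\sum\Pi_2\Big)+\epsilon\sum\Pi_2k\le[1+o(1)](x+y)\;.
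\end{equation}
In either case $F\ge[1-o(1)]\Lambda^2J(x+y)\simeq\mathcal F$, as required.

In the setting of Ref.~\cite{WMC}, where $\Gamma t$ and $\Omega=2\gamma N$ are held fixed, a squeezed state and homodyne detection are enough. Write the input as $a=\sqrt N+b$, with $b$ in a fixed squeezed vacuum state, and let $X=b+b^\dagger$ and $Y=-i(b-b^\dagger)$. Truncating this state at $N+N^{2/3}$ phonons has a negligible effect.

Let $u$ be the time a given phonon spends in the resonator during the round. Its mean is $\tau=\ell/\Gamma$, and its variance is $\sigma^2=\ell v+\eta\ell(t-\bar s)^2$. Equation~(\ref{Kraus}) gives the exact moments
\begin{equation}
\langle a^d\rangle=\eta^{d/2}e^{-i\gamma td^2}\big\langle(\E\,e^{-2i\gamma du})^{\hat n}a^d\big\rangle_{\rm in}\;,\qquad\langle\hat n\rangle=\eta\langle\hat n\rangle_{\rm in}\;.
\end{equation}
Substituting $\hat n=N+\sqrt NX+b^\dagger b$ and expanding, we find
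\begin{align}
\langle a^d\rangle&=(\eta N)^{d/2}e^{-id\Omega\tau}\big[1+c_d/N+O(N^{-3/2})\big]\;,\\
c_d&=-\frac{d^2}2\big[\Omega^2\sigma^2+\Omega^2\tau^2\langle X^2\rangle+i\Omega t+2i\Omega\tau\langle Xb\rangle-\langle b^2\rangle\big]-d\Big[i\Omega\tau\langle b^\dagger b\rangle+\frac{\langle b^2\rangle}2\Big]\;.
\end{align}
Let $X'$ and $Y'$ be the output quadratures in the frame of the mean field. As $N\to\infty$, these moments give, for real $\alpha$,
\begin{equation}
{\rm Var}(Y'+\alpha X')\to\ell(1+\alpha^2)+\eta\,{\rm Var}[Y+(\alpha-2\Omega\tau)X]+4\eta\Omega\big[\Omega\sigma^2-\alpha(t-\tau)\big]\;.
\end{equation}
The mean of this quadrature has slope $-4\sqrt\eta\,\tau N^{3/2}$ with respect to $\gamma$. Choosing $\alpha=2\eta\Omega(t-\bar s)$ and using $t-\tau=\ell(t-\bar s)$, we obtain
\begin{equation}\label{homodyne}
\frac1{\delta\gamma^2}\simeq\frac{16\eta\ell N^3/\Gamma^2}{1+16\eta v\gamma^2N^2+rV}\;,\qquad V={\rm Var}(Y-2\Omega\bar sX)\;.
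\end{equation}
Squeezing the tilted input quadrature makes $V$ as small as we please, and Eq.~(\ref{homodyne}) then approaches the optimum~(\ref{Fsmall}).

\section{OPTIMAL MEASUREMENTS WITH ERROR CORRECTION}

Now suppose that $\lambda$ is bounded, so that $\ell\to0$ and $\mathcal F\simeq8N^2(1+2\lambda)/\Gamma^2$. Constants in this section may depend on the bound on $\lambda$. We follow the general strategy of Zhou and Jiang~\cite{ZJ}: turn each round into the dephasing of a logical qubit, and then squeeze the logical qubits. Our code is a deformation of the three-level code of Ref.~\cite{ZZPJ}.

Fix a small $\kappa>0$, and put $h=\lfloor\kappa N\rfloor$ and $c=2\kappa\lambda$. The code words are $|\pm_L\rangle=\sum_n\sqrt{p_\pm(n)}\,|n\rangle|n,\pm\rangle$, where the second ket is an ancilla label and
\begin{equation}
p_+=(1-\kappa^2)\delta_N+\kappa^2\delta_{N-2h}\;,\qquad p_-=[1-\kappa^2(2+c)]\delta_N+\kappa^2(2+c)\delta_{N-h}\;.
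\end{equation}
Here $\delta_n$ is a point mass at $n$. Write $p_+-p_-=\kappa^2\nu$, and let $P_\pm(k)=\sum_np_\pm(n)B(k|n)$. Since $B(k|n)\le\eta^{-N}B(k|N)$ and $\eta^{-N}$ is bounded, we have $P_\pm(k)=[1+O(\kappa^2)]B(k|N)$ uniformly in $k$.

Let $\bar G(n,k)=tm^2+2mk\bar s$, and define the orthonormal states
\begin{equation}
|k,\pm\rangle=\sum_n\left[\frac{p_\pm(n)B(k|n)}{P_\pm(k)}\right]^{1/2}e^{-i\gamma_0\bar G(n,k)}\,|n-k\rangle|n,\pm\rangle\;.
\end{equation}
The recovery has Kraus operators $\sum_\pm|\pm_L\rangle\langle k,\pm|$. On the orthogonal complement of these states, it measures the label $\pm$ and prepares $|\pm_L\rangle$. A round followed by recovery preserves the logical populations and multiplies the logical coherence by
\begin{equation}\label{z}
z=\sum_k\sqrt{P_+P_-}\;\E\exp\!\Big(\!-i\big\{(\gamma-\gamma_0)[\bar G(n,k)-\bar G(n',k)]+2\gamma\tilde S(n-n')\big\}\Big)\;.
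\end{equation}
The average is over the loss times and over independent $n$ and $n'$, drawn from $p_+B/P_+$ and $p_-B/P_-$.

We first bound the dephasing at $\gamma=\gamma_0$. Since $\tilde S$ has zero mean, its presence in Eq.~(\ref{z}) changes $z$ by at most
\begin{equation}\label{timing}
2\gamma^2v\lambda N^2=O(\lambda^3\gamma^2/\Gamma^2)=o(\lambda^2)\;.
\end{equation}
What remains is the overlap of $P_+$ and $P_-$, for which
\begin{equation}
1-\sum_k\sqrt{P_+P_-}=[1+O(\kappa^2)]\,\frac{\kappa^4\chi^2}8\;,\qquad\chi^2=\sum_k\frac{\big[\sum_n\nu(n)B(k|n)\big]^2}{B(k|N)}\;.
\end{equation}

The sum $\chi^2$ can be evaluated exactly. For $N$ initial phonons, the ratio $B(k|N-u)/B(k|N)$ is the mean of $\prod_{i\le u}(1+e_i/r)$ conditioned on $k$. Conditioning on $k$ symmetrizes over the phonons. The elementary symmetric polynomials in the $e_i$ are uncorrelated, and the one of degree $j$ has mean square $\binom Njr^j$. Hence
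\begin{equation}
\chi^2=\sum_{j\ge1}\frac{\beta_j^2}{\binom Njr^j}\;,\qquad\beta_j=\binom{2h}j-(2+c)\binom hj\;.
\end{equation}
We have $\beta_1=-ch$, $\beta_2=h^2[1+O(\kappa)]$, and $|\beta_j|\le(3+c)(2\kappa)^j\binom Nj$. Since $N/r\simeq\lambda$, the first two terms are $4\kappa^4\lambda^3$ and $2\kappa^4\lambda^2$ to leading order, and the rest sum to $O(\kappa^6\lambda^3)$. Using $1-|z|^2\le2(1-{\rm Re}\,z)$, we conclude that
\begin{equation}\label{dephase}
1-|z|^2\le\tfrac12\kappa^8\lambda^2(1+2\lambda)[1+O(\kappa)+o(1)]\;,\qquad\arg z=o(1)\;.
\end{equation}

Next we find the signal. We have $0\le\bar G\le tN^2$ and $|\tilde S|\le kt$, so differentiating Eq.~(\ref{z}) gives $\partial_\gamma z=-i\Theta+o(tN^2)$, where
\begin{equation}
\Theta=\sum_{k,n}\left[\sqrt{\frac{P_-}{P_+}}\,p_+(n)-\sqrt{\frac{P_+}{P_-}}\,p_-(n)\right]B(k|n)\big[\bar G(n,k)-\bar G(N,k)\big]\;.
\end{equation}
The subtraction of $\bar G(N,k)$ does not change the sum, but it removes the terms with $n=N$. The last bracket equals $t(n^2-N^2)+O(tNk)$, and the square roots are $1+O(\kappa^2)$. Since $\sum_n\nu(n)n^2=2h^2+ch(2N-h)$, we find
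\begin{equation}\label{signal}
\Theta=2\kappa^4tN^2(1+2\lambda)[1+O(\kappa)+o(1)]\;.
\end{equation}

If $M\lambda^2$ is bounded, we pass a single logical qubit through all $M$ rounds. Its coherence $z^M$ stays bounded away from zero, and its phase has a slope of order $MtN^2$. Together with the noiseless bound, this proves Eq.~(\ref{mainC}).

If $M\lambda^2\to\infty$, we store $M$ qubits in the ancillas and encode each in the resonator for one round. We prepare them in a spin-squeezed state~\cite{Ulam} of their collective spin $\boldsymbol\Sigma$. Specifically, we take the symmetric state whose amplitudes in the $\Sigma_y$ basis form a centered sine window of width $(M\lambda^2)^{1/4}$. It has $\langle\Sigma_x\rangle\simeq M/2$, $\langle\Sigma_y\rangle=0$, and $\langle\Sigma_y^2\rangle=o(M\lambda^2)$.

At the end we undo the known rotation by $\arg z$ and measure $\Sigma_y$. Its mean has a slope of magnitude $\simeq M\Theta/2$, and its variance is $|z|^2\langle\Sigma_y^2\rangle+M(1-|z|^2)/4$. Equations~(\ref{dephase}) and~(\ref{signal}) give
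\begin{equation}
F\ge M\,\frac{8N^4t^2(1+2\lambda)}{\lambda^2}\,[1-O(\kappa)-o(1)]=M\mathcal F\,[1-O(\kappa)-o(1)]\;.
\end{equation}
Since $\kappa$ is arbitrary, this completes the proof of Eq.~(\ref{mainB}).

\section{SCALING OF THE OPTIMAL PRECISION}

Consider first a single round at fixed $\Gamma t$. For $N|\gamma|\ll\Gamma$, Eq.~(\ref{Fsmall}) is largest at $\eta=1/2$, where
\begin{equation}
\delta\gamma\simeq\frac\Gamma{2N^{3/2}}\;.
\end{equation}
The interferometer of Ref.~\cite{WMC}, at its best fringe and evolution time, gives $3\sqrt3\,\Gamma/(2n^{3/2})$ with $n$ phonons in all. The optimum is smaller by a factor of $3\sqrt3$ if $N=n$. It is smaller by $(3/2)^{3/2}$ if we count only the $n/2$ phonons in the nonlinear arm.

This scaling ends near $N=1/(4|\gamma|\sqrt{\eta v})$, which is about $8\times10^7$ for $\eta=1/2$ and the values quoted in Sec.~\ref{sec:system}. Well beyond that point, and as long as $x_N\ll1$,
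\begin{equation}
\delta\gamma\simeq|\gamma|\Gamma\sqrt{\frac v{N\ell}}\;.
\end{equation}
No state, ancilla, or measurement can then improve on the $1/N^{1/2}$ scaling.

When $x_N$ becomes of order one, the loss times randomize the phase, and additional phonons stop helping. Equation~(\ref{FD}) gives the floor
\begin{equation}
\delta\gamma\simeq\frac{2\gamma^2\Gamma v}{\sqrt{J_*}}\;,\qquad J_*=\max_xx^2J(x)\;,
\end{equation}
however large $N$ may be. The Fourier series for the logarithmic derivative of the Jacobi theta function gives $J(x)=\sum_{j\ge1}(-1)^{j+1}je^{-j^2x/2}/\sinh(jx/2)$. Its first three terms give $J_*\approx1.22$, at $x\approx1.8$. The floor sets in at $N\sim(\Gamma/\gamma)^2$. For the resonator of Ref.~\cite{WMC} this lies outside the range of Eq.~(\ref{me}), so it is of interest only for more strongly nonlinear devices.

Shortening the round postpones these effects. By Eq.~(\ref{Jbounds}), the maximum in Eq.~(\ref{F}) is at most
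\begin{equation}
\frac{(2\lambda/\Gamma)^2}{2\sqrt{x_Ny_N}}=\frac{2N^2\ell\sqrt\eta}{\Gamma^2|\gamma|\sqrt v}\le\frac{4\sqrt3\,N^2}{|\gamma|\Gamma}\;.
\end{equation}
The last step uses $\Gamma^2v\ge b^2/(3+b^2)$ and $\eta\ell^2\le4b^2e^{-2b}$, with $b=\Gamma t/2$. The prefactor in Eq.~(\ref{F}) adds at most $8N^2/\Gamma^2$, which is negligible. For $N|\gamma|\gg\Gamma$, the bound is reached at $t=\sqrt3/(2N|\gamma|)$. The best single-round precision is then
\begin{equation}
\delta\gamma\simeq\frac1N\left(\frac{|\gamma|\Gamma}{4\sqrt3}\right)^{1/2},
\end{equation}
which has the ordinary $1/N$ scaling.

Finally, fix the total time $T$ and let the rounds be short, with $\Gamma t\to0$, $x_N\to0$, and $M\lambda^2\to\infty$. Then
\begin{equation}\label{rate}
F^*\simeq\frac{16N^3T}\Gamma\;\frac{1+1/(2N\Gamma t)}{1+\frac43(N\gamma t)^2}\;.
\end{equation}
The $1/N^{3/2}$ law holds, with its optimal prefactor, throughout the window $1/(N\Gamma)\ll t\ll1/(N|\gamma|)$. In this window, error correction does no better than resetting the resonator.

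For $t\ll1/(N\Gamma)$, the precision improves to $\delta\gamma\simeq(\Gamma/N)\sqrt{t/8T}$. This last result does not need $\gamma/\Gamma\to0$, because Eq.~(\ref{FL}) is exact and Eq.~(\ref{timing}) holds for any fixed $\gamma/\Gamma$ when $\lambda\to0$. A control interval $t\propto N^{-p}$, with $1<p<2$, therefore gives $\delta\gamma\propto N^{-1-p/2}$. By Eqs.~(\ref{main}), the scaling $1/(N^2T)$ of Ref.~\cite{ZZPJ} is reached if and only if the control rate $1/t$ is at least of order $N^2\Gamma^2T$.

\section{CONCLUSIONS}

We have found the optimal precision for estimating a weak Kerr nonlinearity under damping, for every control interval up to a fixed multiple of the damping time. It is set by three effects: the vacuum noise admitted by loss, the phase diffusion caused by the unknown loss times, and the loss of phonon pairs between corrections. In the regime considered by Woolley, Milburn, and Caves, a tilted squeezed state and homodyne detection reach the optimum. Going beyond the $1/N^{3/2}$ scaling requires acting on the resonator faster than it loses a single phonon, and a three-level code is then optimal.

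Our analysis is local in $\gamma$, and it assumes a zero-temperature bath and ideal controls. The rotating-wave approximation also requires $t$ to be long compared with the mechanical period, so the error-corrected regime is accessible only when $N$ is well below the quality factor. A thermal bath would add phonon gains to the loss record. We have not determined the optimal precision in that case.

\end{document}
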